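# On the range of higher genus Welschinger invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shustin proved that the signed count of real curves of genus $g$ on a real del Pezzo surface is invariant when a parity condition forces the curves to visit $g+1$ components of the real locus. We remove the assumption on the surface: the invariants exist on every closed real symplectic four-manifold, whatever the topology of these components. We then show that the topological condition is necessary. If it fails, no choice of nonzero local weights makes the count of real singular curves of positive genus invariant, unless there are no curves to count. This holds for all sufficiently ample classes on real del Pezzo surfaces, and in all degrees for the plane.

## 1. Introduction

Welschinger [W] showed that the real rational curves through a generic real configuration in a real symplectic four-manifold can be counted with signs, with a result independent of the configuration. In positive genus his signs fail already for elliptic plane quartics [IKS, Theorem 3.1]; see also [W, Appendix A] and, near the tropical limit, [SS]. Invariants of positive genus are known for curves with a fixed complex structure [So] and for many targets of odd complex dimension [GZ].

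Shustin [Sh] found a situation where Welschinger's signs do work in genus $g$. His theorem has a geometric hypothesis: the surface is del Pezzo. It also has a topological one: the real points are distributed with prescribed parities over $g+1$ components of the real locus. Brugallé [Br, Section 3] assumed the existence of symplectic analogues of these invariants and derived surgery formulas for them; see also [Di].

We show that the first hypothesis can be dropped and that the second cannot. In Section 2 we construct the invariants on all closed real symplectic four-manifolds. The difficulty lies in multiple covers of spheres with $c_1=0$ and of tori with $c_1=-1$. In Section 3 we prove a converse to Shustin's theorem, in which Welschinger's signs may be replaced by arbitrary nonzero local weights. We also show that restricting the count to selected topological types does not help, once every real component carries two of the points.

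Our starting point is the vanishing argument of [Sh], used in the manner of [HLS]. The interpretation of signs as orientations comes from [So, Ch], and our perturbations adapt those of [CM, RT]. We use the standard transversality, compactness and gluing theorems [MS] in their real form [W, So]. Appendix A treats orientations, and Appendix B constructs the real curves needed in Section 3.

## 2. Invariant count on real symplectic four-manifolds

### 2.1. The invariants

Let $(X,\omega,c)$ be a closed connected symplectic four-manifold with an antisymplectic involution, and let $\mathbb RX$ be its fixed locus. All almost complex structures are tame and make $c$ antiholomorphic. The components of the real locus of a smooth real curve are called its *circles*. An *M-curve* of genus $g$ has the maximal number $g+1$ of circles, and they cut it into two planar halves. A real node of an immersed curve is a *crossing* if its branches are real, and is *solitary* otherwise.

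Fix $g\ge1$, distinct components $F_0,\dots,F_g$ of $\mathbb RX$ with union $\widehat F$, and classes $D\in H_2(X;\mathbb Z)$ and $\ell_i\in H_1(F_i;\mathbb Z/2)$. Let $\boldsymbol w$ consist of $r_i$ points in each $F_i$ and $m$ imaginary conjugate pairs. Assume that
$$n:=r_0+\dots+r_g+2m=c_1D+g-1,\qquad r_i+\ell_i^2\equiv1\pmod 2\quad(0\le i\le g),\tag{1}$$
and exclude the unstable case $(g,n)=(1,0)$.

An *admissible map* is a smooth equivariant map $u:C\to X$ of class $D$ from an M-curve of genus $g$, whose circles $\gamma_0,\dots,\gamma_g$ represent $\ell_0,\dots,\ell_g$ in $F_0,\dots,F_g$. It comes with an invariant set $\boldsymbol p\subset C$ of marked points, mapped bijectively to $\boldsymbol w$.

Choose $\varepsilon_0,\dots,\varepsilon_g=\pm1$ and an invariant class $\varphi\in H_2(X\setminus\widehat F;\mathbb Z/2)$. If $u(C)$ is nodal, let $s_i$ be the number of its solitary nodes in $F_i$ when $\varepsilon_i=1$, and the number of its crossings in $F_i$ when $\varepsilon_i=-1$. With $C^+$ a half of $C$, put
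$$\sigma(C)=(-1)^{s_0+\dots+s_g+C^+\circ\varphi}.$$

**Theorem 1.** *For generic $J$, the admissible $J$-holomorphic curves are nodal and finite in number. The sum $W=\sum\sigma(C)$ depends neither on $J$ nor on $\boldsymbol w$, and it is unchanged under deformations of $(X,\omega,c)$. In particular, there are always at least $|W|$ such curves.*

The parity condition enters through the following observation.

**Lemma 1.** *Let $L$ be a complex line bundle with a real structure and a real Cauchy–Riemann operator, over a smooth connected real curve. If its real part is nonorientable over $k$ circles and $\deg L<k$, then the kernel contains no nonzero real section.*

**Proof.** By the similarity principle, such a section has isolated zeros of positive multiplicity. It vanishes somewhere on each of the $k$ circles. ∎

For an immersed admissible curve with normal bundle $N$, the bundle $N(-\boldsymbol p)$ has degree $g-1$ and is nonorientable over all circles. So the curve is regular.

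Now let $X$ be del Pezzo, with data as in [Sh]. Every real curve of genus $g$ through a generic $\boldsymbol w$ is then admissible and immersed, and the dimension bounds of [Sh, Appendix A] leave no degenerate curves. The count therefore survives a small perturbation of the complex structure, and Theorem 1 contains Shustin's theorem.

**Example.** Take a conic bundle $y^2+z^2=P(x)$, where $P$ has degree $2g+2$ and distinct real roots. Its real locus consists of $g+1$ spheres. Blow up one point on each circle of the curve $z=0$, and let $D$ be the class of the strict transform. All the $F_i$ are now projective planes, $D^2=g+1$, $c_1D=3-g$, and $n=2$.

Two distinct admissible curves would meet at $\boldsymbol w$ and once more in each $F_i$, which exceeds $D^2$. The strict transform is regular, so $W=1$ for $\varphi=0$. Thus nonzero invariants occur in every genus, even with $c_1D<0$.

### 2.2. Degenerations in a generic path

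Changes of $\boldsymbol w$ and deformations of $c$ are induced by isotopies. We may therefore fix $c$ and $\boldsymbol w$ and consider a path $(\omega_t,J_t)$.

For a simple curve $B$ of geometric genus $g(B)$, set
$$d(B)=c_1B+g(B)-1,\qquad i(B)=d(B)-\#(B\cap\boldsymbol w).$$
Constrain $B$ to pass through $B\cap\boldsymbol w$. The real index of this problem is at most $i(B)$ if $B$ is real, and equals $2i(B)$ otherwise. We call $J$ *generic* if all these problems are regular and the curves with $i(B)=0$ are nodal.

Choose the path generically, with generic ends, so that $J_t$ is generic for a residual set of $t$. Apply parametric transversality to single simple curves and to pairs of them. It shows that, for each $t$, at most one curve up to conjugation is not regular, and that its cokernel is one-dimensional. Consequently, for every $t$:

* every simple curve has $i(B)\ge0$, except possibly one real *special* curve $B_*$ with $i(B_*)=-1$;
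* the curves with $i(B)=0$ form a countable set.

Let $\mathcal K_t$ be the compact space of real stable $J_t$-holomorphic maps which are admissible or are topological degenerations of admissible maps.

**Lemma 2.** *Let $(u:C\to X,\boldsymbol p)\in\mathcal K_t$.*

(a) *Every real node of $C$ has real branches and disconnects $C$. Nonreal components are rational. Real components are M-curves whose circles lie in distinct $F_i$. A connected contracted subcurve is a tree of spheres with at most one marked point.*

(b) *For $i\ne j$, at most one component has circles in both $F_i$ and $F_j$.*

(c) *A component covering a simple curve $B$ has genus $g(B)$. If $g(B)\ge1$, it is the only component over $B$ and the covering is unramified. If $g(B)\ge2$, the covering has degree one.*

**Proof.** By (1), each $\gamma_i$ carries a marked point or a nonzero homology class, so it is not a vanishing cycle. Thus the vanishing cycles meet the planar half in interior circles and in arcs. Since the $F_i$ are disjoint, each arc has both ends on the same boundary circle. All these circles and arcs separate the half, which therefore degenerates into a tree of planar pieces.

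This gives (a), since a connected contracted subcurve meets at most one $F_i$ and at most one point of $\boldsymbol w$. The pieces with boundary in $F_i$ form a subtree whose edges are real nodes in $F_i$. Two such subtrees share at most one vertex, which gives (b).

Suppose that a component of genus $h\ge1$ covers $B$. The normalization of $B$ then has at least $h+1$ circles, so $g(B)\ge h$. The Riemann–Hurwitz formula and (b) give (c). ∎

For a connected subcurve $C'\subset C$, put
$$\operatorname{ind}C'=c_1\cdot u_*[C']+p_a(C')-1-\#(\boldsymbol p\cap C').$$
Then $\operatorname{ind}C=0$, and the indices of the two sides of a real node add up to $-1$. We call the node *balanced* if they equal $-1$ and $0$.

Suppose that $C'$ is not contracted and has $e$ nodes and $e_0$ contracted components. Let each simple curve $B$ in its image be covered by $a_B$ components, with total degree $k_B$. Lemma 2 gives
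$$\operatorname{ind}C'\ \ge\ \sum_B\bigl(i(B)+\rho(B)\bigr)+e-e_0,\qquad \rho(B)=(k_B-1)c_1B-(a_B-1).\tag{2}$$
We record three facts about the terms.

* By connectedness, $e-e_0\ge\sum a_B-1$.
* If $C'=C$ is singular, then $e-e_0\ge1$. Otherwise its dual graph would have a contracted, unstable leaf.
* We have $\rho(B)\ge0$ unless $B$ is a special sphere with $c_1=0$ or a special torus with $c_1=-1$.

Hence an element of $\mathcal K_t$ whose image contains no special curve has a smooth domain. It is also simple, because $(g,n)\ne(1,0)$. For generic $J$, compactness and regularity now prove the first assertion of Theorem 1.

### 2.3. Proof of the invariance

By Lemma 6 in Appendix A, the determinant line of our problem has an orientation that produces the signs $\sigma$ and extends across balanced nodes. Suppose that the solutions over an interval form a compact regular family, in which each singular domain has just one node, a balanced one. Gluing then makes the family an oriented one-manifold, and the counts at the two ends agree. We shall reach this situation by local perturbations.

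Fix $t_0$ and write $\mathcal K=\mathcal K_{t_0}$. We split $\mathcal K$ into finitely many open and closed pieces, and take disjoint neighborhoods $\mathcal U$ of them in the Gromov topology. By compactness, no solution meets the boundary of $\mathcal U$ if $t$ is near $t_0$ and the perturbation is small. Next we choose generic times $t_\pm$ near $t_0$. Last, we take the perturbation so small that the solutions at $t_\pm$ persist with their signs and no others appear.

It suffices to show that the counts in each $\mathcal U$ agree at $t_-$ and $t_+$.

**Case I: at $t_0$ there is no special torus with $c_1=-1$.**

The special curve, if present, contributes at least $-a_{B_*}$ to the sum in (2). Hence every noncontracted connected subcurve has index at least $-1$, and all real nodes in $\mathcal K$ are balanced. Taking $C'=C$ in (2), we also see that $i(B)=0$ for all nonspecial curves in the image. So $\mathcal K$ has only countably many image cycles. We may therefore choose each piece as close as we wish to the set of maps with one given image cycle.

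On each component of that cycle choose more than $2g+2$ general imaginary points. Through them take small disjoint transversal $J_t$-holomorphic discs, together with their conjugates. A nearby map meets each disc with a fixed total multiplicity. Mark and label these intersection points, symmetrically for conjugate discs. This multiplies both counts by the same positive integer.

By positivity of intersections, every limit of the labelled curves has a stable domain without automorphisms. As in [CM], let $J_t$ depend generically and equivariantly on the point of the universal curve, keeping it unchanged near the discs. All nonconstant components are then regular, with transversal evaluation maps. A stratum of solutions with $e$ nodes has dimension at most $1-e$, provided that no contracted tree carries several of the new marked points.

Suppose that a contracted tree carries $k\ge2$ of them and is attached at $a$ nodes. Its conjugate is a second such tree. The adjacent branches have orders of contact with the disc that add up to $k$. So the $k$ complex incidence conditions are replaced by one incidence condition and $k-a$ tangency conditions. These are transversal by [CM, Section 6], applied away from the real locus. The stratum has dimension at most
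$$1-2a+2(a-1)=-1,$$
and is empty.

Thus singular solutions have a single node, which is real. It is balanced, because it is close to a real node in $\mathcal K$. This settles Case I.

**Case II: the special curve $B_*$ is a torus with $c_1=-1$.**

The elements of $\mathcal K$ that do not contain $B_*$ form a countable set. Every other element has exactly one component over $B_*$, an unramified covering. Denote the resulting map by $\pi:\widehat B\to X$. Finitely many maps $\pi$ occur, and the corresponding sets $\mathcal K^\pi$ are compact and disjoint. So each has arbitrarily small open and closed neighborhoods in $\mathcal K$. Their complement is treated as in Case I.

Nodes in $\mathcal K^\pi$ need not be balanced. We therefore use a perturbation which affects only one component and ignores the positions of its nodes.

*The perturbation.* Let the circles of $\widehat B$ lie in $F_i$ and $F_j$. Identify a half of $\widehat B$ with a round annulus $A\subset\mathbb C$ whose outer boundary is the unit circle and goes to $F_i$. A map near $\mathcal K^\pi$ has exactly one component $P$ with circles in both $F_i$ and $F_j$.

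Choose a half $P^+$. Let $\eta$ be the holomorphic differential on $P$ with periods $1$ and $-1$ over these two boundary circles of $P^+$, and with period $0$ over the others. Then
$$\psi=\exp\Bigl(2\pi\sqrt{-1}\int\eta\Bigr)$$
is the conformal map of $P^+$ onto an annulus with circular slits. We require $|\psi|=1$ on the first circle, which determines $\psi$ up to rotation. Extended by zero to the other components, $\eta$ varies continuously under degenerations near $\mathcal K^\pi$. Indeed, a section of the dualizing sheaf is determined by its periods over $\gamma_0,\dots,\gamma_g$.

Embed $X$ in a Euclidean space, and take a radial bump function $\chi$ supported inside $A$. Consider those choices of $(P^+,\psi)$ for which
$$\int_{P^+}\chi(\psi)\,|u-\pi\circ\psi|^2\,|d\psi|^2$$
is small and is minimal under small rotations of $\psi$. On $\mathcal K^\pi$ these are exactly the choices with $u=\pi\circ\psi$, and the minima are nondegenerate. So the choices form a finite covering of $\mathcal U$ of constant degree. We work on this covering.

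Impose the equation
$$\bar\partial_{J_t}u=\nu_t(\psi,u)\circ d\psi$$
on $P^+$, the conjugate equation on the other half of $P$, and the unperturbed equation on all other components. Here $\nu_t(\zeta,x):\mathbb C\to T_xX$ is antilinear and has compact support in $\operatorname{int}A\times(X\setminus\mathbb RX)$.

The equation is unchanged near the real locus. Gromov compactness holds because the graph $(\psi,u)$ is pseudoholomorphic, as in [RT]. Since the graph is embedded, varying $\nu$ makes the moduli spaces of $P$ regular, with submersive evaluation maps and projection to $t$. These spaces involve $P$ alone. Hence $i(P)\ge-1$ for generic $\nu$, where $i(P)$ is defined as for a simple curve.

*The other components.* We claim that they cover only curves with $i\ge0$. Otherwise, letting $t\to t_0$ and $\nu\to0$, we get a sequence of simple curves $B'$ with $i(B')=-1$. Its limit $\sum k_BB$ does not contain $B_*$, since the unique component over $B_*$ belongs to the limit of $P$. The Riemann–Hurwitz formula then gives
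$$d(B')\ \ge\ \sum k_B\,d(B)\ \ge\ \sum\#(B\cap\boldsymbol w)\ \ge\ \#(B'\cap\boldsymbol w),$$
a contradiction.

*Singular solutions.* Apply (2), counting $P$ as a separate simple curve. For a singular solution it must be an equality, with $i(P)=-1$ and $e-e_0=1$.

A contracted component would have to be a single real sphere with one marked point and two nodes. If the nodes lie on different components, the marked point is counted twice in (2), contradicting equality. If both lie on $P$, they are conjugate. Then $P$ reaches a real point of $\boldsymbol w$ at an imaginary point, which is one condition too many.

So $C=P\cup Q$ has one node, and it is balanced. For generic $\nu$ this happens at generic times $t$, and $P$ meets $Q$ transversally. Equality in (2) shows that $Q$ is an unramified cover of a curve with $i=0$. Thus $Q$ is immersed. It is regular by Lemma 1, applied to its $g(Q)$ circles that avoid the node. The nodal solution is therefore regular in the family.

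This settles Case II. The count is locally constant along the path, and Theorem 1 follows. ∎

## 3. Necessity of the topological hypothesis

### 3.1. Statements

Now let $X$ be a real del Pezzo surface with $\mathbb RX\ne\emptyset$ and canonical class $K$. Let $D$ be a real divisor class with $1\le g<p_a(D)$, and put $n=-KD+g-1$. For a component $F$ of $\mathbb RX$, let $\ell_F\in H_1(F;\mathbb Z/2)$ be the class cut out by real curves in $|D|$.

Let $\mathcal P$ be the space of unordered real configurations of $n$ points, with $r_F$ points in each component $F$ and $m$ imaginary pairs. Let $\mathcal M$ be the manifold of pairs $(C,\boldsymbol p)$, where $C\in|D|$ is a real irreducible nodal curve of genus $g$, and $\boldsymbol p$ is an invariant subset of its normalization $\widetilde C$ that maps bijectively to some $\boldsymbol w\in\mathcal P$. The evaluation map $\operatorname{ev}:\mathcal M\to\mathcal P$ is a local diffeomorphism exactly where $H^0(N(-\boldsymbol p))=0$.

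A *weight* is any locally constant real function $\mu$ on this regular locus. It is *invariant* if its sum over $\operatorname{ev}^{-1}(\boldsymbol w)$ is the same for all generic $\boldsymbol w$. This definition covers Welschinger's signs, signs coming from orientations, and signs depending on the order of the points along the curve.

Let $\mathcal F$ be the set of components with $r_F>0$ or $\ell_F\ne0$. If $\#\mathcal F>g+1$, then $\mathcal M$ is empty. "Sufficiently ample" will mean that $D+kK$ is nef for a suitable constant $k$.

**Theorem 2.** *Let $D$ be sufficiently ample, with $k$ depending only on $X$. Let $1\le g<p_a(D)$ and $\#\mathcal F\le g+1$. Then a nowhere vanishing invariant weight exists if and only if*
$$\#\mathcal F=g+1\qquad\text{and}\qquad r_F+\ell_F^2\equiv1\pmod2\quad\text{for all }F\in\mathcal F.\tag{3}$$
*In the plane, no such weight exists for any degree $d\ge4$, any genus $1\le g<\binom{d-1}2$, and any number of real points.*

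Condition (3) is Shustin's hypothesis. One might hope to avoid it by counting only some of the curves. The *type* of $(C,\boldsymbol p)$ records whether $\widetilde C$ is *separating*, that is, disconnected by its real locus. It also records, for each circle, the component containing it, its homology class modulo $2$, and its number of marked points.

**Theorem 3.** *Let $D$ be sufficiently ample, with $k$ depending on $X$ and $g$. Let $\mu$ be an invariant weight whose vanishing or nonvanishing depends only on the type. If $\mu(C,\boldsymbol p)\ne0$ and $r_F\ge2$, then $\widetilde C$ is an M-curve with exactly one circle in $F$, and $r_F+\ell_F^2$ is odd.*

*In particular, if $r_F\ge2$ for all $F$ and (3) fails, then $\mu=0$.*

**Remark.** Some restriction on $D$ is needed. Take $K^2=1$, $D=-2K$ and $g=1$. The curves through $\boldsymbol w$ form a pencil based at $\boldsymbol w$ and at its image under the Bertini involution. The Euler characteristic of this pencil shows that the Welschinger count depends only on $m$. We do not list all such small exceptions. Nor do we classify partial counts when some $r_F\le1$, or consider counts involving curves of other genera.

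From now on $-KD\ge5$. The facts on deformations of nodal curves that we use are collected in Appendix B.

### 3.2. Walls

Let $V\subset|D|$ be the variety of complex irreducible nodal curves of genus $g$. It is smooth of dimension $n$, with tangent spaces $H^0(N)$. Consider the pairs $(C,\boldsymbol w)\in\overline V\times X^n$ with $\boldsymbol w\subset C$. Such a pair is *bad* if $C\notin V$, or if $H^0(N(-\boldsymbol p))\ne0$ for a lift $\boldsymbol p$ of $\boldsymbol w$. Pairs of the second kind form the *theta locus*.

On the theta locus, some section $s$ of $N$ has divisor $\boldsymbol p+\boldsymbol q$ with $\deg\boldsymbol q=g-1$. The bundle $N$ is very ample, so the monodromy of its general divisor is the full symmetric group [ACGH, Chapter III]. Hence the theta locus over each component of $V$ is irreducible.

At its general point, any $g$ of the points of $\boldsymbol p+\boldsymbol q$ are general on $\widetilde C$. Thus $h^0(N(-\boldsymbol p))=1$. Moreover, the holomorphic differential $\alpha_{\boldsymbol q}$ vanishing on $\boldsymbol q$ is unique up to a factor and has no zero in $\boldsymbol p$. By the residue theorem, the image of $d\operatorname{ev}$ is the hyperplane annihilated by
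$$\xi=(\xi_1,\dots,\xi_n),\qquad \xi_i=\operatorname{Res}_{p_i}(\alpha_{\boldsymbol q}/s)\in N_{p_i}^*\setminus\{0\}.$$

For a node $z$ with preimages $z',z''$, we have $N_{z''}\cong T_{z'}\widetilde C$ and $N_{z'}\cong T_{z''}\widetilde C$. For $s\in H^0(N)$ and a holomorphic differential $\alpha$, put
$$\beta_z(s,\alpha)=\alpha_{z'}(s(z''))+\alpha_{z''}(s(z')),\qquad \beta=\sum_z\beta_z.$$

**Lemma 3.** *Let $Y$ be either the theta locus over a component of $V$ on which $\beta\not\equiv0$, or the set of pairs whose curve lies in a given component of the variety of irreducible nodal curves of genus $g-1$. Then $Y$ dominates a hypersurface $Z\subset X^n$, and exactly one bad pair lies over a general point of $Z$.*

**Proof.** In the second case $h^0(N)=n-1$, and any $n-1$ general points impose independent conditions on $H^0(N)$. So $Z$ is a hypersurface, and again its conormal vector $\xi$ has all $\xi_i\in N^*_{p_i}$ nonzero.

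In the first case, suppose that $Y\to X^n$ is not generically finite. A general pair then lies in a family $C_\tau\supset\boldsymbol w$ with velocity $s$. The curves $C_\tau$ cut linearly equivalent divisors on $\widetilde C$. These tend to the reduced divisor $\boldsymbol p+\boldsymbol q+\sum_z(z'+z'')$. The points of $\boldsymbol p$ stay fixed, while those near $z'$ and $z''$ have velocities $s(z'')$ and $s(z')$.

Abel's theorem, applied to $\alpha_{\boldsymbol q}$, gives $\beta(s,\alpha_{\boldsymbol q})=0$. By monodromy, this holds for every choice of $\boldsymbol q$ among the zeros of a general $s$. The resulting $\alpha_{\boldsymbol q}$ span all differentials. Hence $\beta\equiv0$, contrary to the assumption.

Now let $Y'$ be any component of the bad locus that dominates $Z$. Since $\dim Y'\le2n-1$, it is generically étale over $Z$. Let $\boldsymbol w\mapsto C'(\boldsymbol w)$ be a local section near a general point. Restrict it to $L=\{\boldsymbol w:(C,\boldsymbol w)\in Y\}$, with $C$ fixed. We claim that this restriction has rank at most one.

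If $Y'$ lies over $\overline V\setminus V$, its general fibers over $\overline V$ have dimension $n$. They are thus products of components of $C'$. If $Y'$ is a theta locus, then $T_{\boldsymbol w}Z$ is the whole image of $d\operatorname{ev}$ at $C'$. In either case $T_{\boldsymbol w}Z$ contains $\bigoplus T_{w_i}C'$, so
$$T_{w_i}C'=\ker\xi_i=T_{w_i}C.$$
Along $L$, therefore, the points move tangentially to $C'$. In the former case this makes $C'$ constant. In the latter, the velocity of $C'$ lies in the one-dimensional space of its normal fields that vanish at the marked points. This proves the claim.

Since $\dim L\ge n-1\ge2$, the curve $C'$ stays constant while some $w_i$ moves along $C$. Thus $C\subset C'$, and $C=C'$. ∎

### 3.3. Relations between weights

Let $\mu$ be an invariant weight. Call a circle *odd* or *even* according to the parity of its number of marked points plus its self-intersection modulo $2$.

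**Lemma 4.** *Let $(C,\boldsymbol p)$ be regular, with $\beta\not\equiv0$ on the component of $V$ containing $C$. Let $s\ne0$ be a real section of $N$ vanishing at $p_2,\dots,p_n$.*

(a) *Suppose that a regular $\boldsymbol p'$ is obtained by replacing the real point $p_1$ with the other end of a real arc starting at $p_1$. If the interior of the arc contains $j$ marked points and $h$ zeros of $s$, counted with multiplicity and including the marked ones, then $\mu(C,\boldsymbol p')=(-1)^{j+h}\mu(C,\boldsymbol p)$.*

(b) *We have $\mu(C,\boldsymbol p)=0$ if an even circle carries a marked point, or if $\widetilde C$ is nonseparating and $m\ge1$.*

**Proof.** A real hypersurface of critical points of $\operatorname{ev}$ is Zariski dense in the theta locus. At its general point, by Lemma 3, $\operatorname{ev}$ has the local form $(y,\tau)\mapsto(y,\tau^k)$, and all other curves move without bifurcation. Invariance forces the weights on the two sides to be equal for odd $k$ and opposite for even $k$. Hence, along any path in this part of $\mathcal M$, the product of $\mu$ and the sign of the Jacobian is constant, when orientations are transported along the path.

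The Jacobian is the determinant of $H^0(N)\to\bigoplus N_{p_i}$, taken on real parts. For (a), slide each of the $j+1$ points to the next position along the arc, trivializing $N$ there. Restoring the labels gives the factor $(-1)^j$. Comparing $s(p_1')$ with $s(p_1)$ gives $(-1)^h$.

Applied to a whole even circle, (a) gives $\mu=-\mu$. For the last assertion, move an imaginary marked point to its conjugate, avoiding the real locus of $\widetilde C$. This loop reverses the orientation of $\mathcal M$ and preserves that of $\mathcal P$. So again $\mu=-\mu$. ∎

Next let $C\in|D|$ be a general real irreducible nodal curve of genus $g-1$ with a crossing $x$. Fix a general invariant set $p_2,\dots,p_n$ on it. Smoothing $x$ while keeping these points and the other nodes gives a one-parameter family of curves. In suitable real coordinates at $x$ it is $y_1y_2=\epsilon$. Let $\mu_j$ be the weight obtained when $p_1$ lies near $x$ in the $j$-th quadrant.

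**Lemma 5.** $\mu_1+\mu_3=\mu_2+\mu_4$.

**Proof.** At $C$, the variety $\overline V$ has one smooth branch for each node $z$, with tangent space $H^0(N(z'+z''))$. On each real branch, the evaluation map is a local diffeomorphism at a general marking of $C$. Let $J_z$ be the jump of the weight on that branch across the wall $Z$. Lemma 3 gives $\sum J_z=0$.

Move $p_1$ along the axis $y_2=0$ through $x$. For $z\ne x$, the evaluation map remains a local diffeomorphism, since $N(z'+z'')$ has no base points and the other marked points are general. So $J_z$ does not change, and neither does $J_x$. On the two half-axes $J_x$ equals $\mu_1-\mu_4$ and $\mu_2-\mu_3$. ∎

### 3.4. Proof of Theorem 2

If (3) holds, $\sigma$ is an invariant weight. Suppose that (3) fails, and put $b=\#\mathcal F$. We construct a curve to which Lemma 4(b) applies. Start with a curve from Lemma 7 that has one circle of class $\ell_F$ in each $F\in\mathcal F$ and many solitary nodes. There are three cases.

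1. *$b=g+1$.* Take an M-curve. Since $\sum(r_F+\ell_F^2)\equiv n+D^2\equiv g+1\pmod 2$, at least two of its circles are even. An even circle without marked points has a nonzero class of square zero, so it lies neither in a sphere nor in a projective plane. By (B5), one of the even circles is marked.

2. *$b\le g$ and $m\ge1$.* Take a nonseparating curve of genus $\max(b,1)$. If $b=0$, give it one null-homologous circle.

3. *$b\le g$ and $m=0$.* Since $n$ is large, some $r_F\ge2$. Take an M-curve and smooth a solitary node in $F$ into a small oval. The genus becomes $b$. We shall put exactly two marked points on the oval, which makes it even.

For a given $X$, finitely many starting curves cover all cases. Lemma 8 turns each of them into a curve $C_1\in|D|$ of the same topology, with $\beta\ne0$ and at least three solitary nodes $z_1,z_2,z_3$. If its genus is $g$, we are done.

Otherwise choose an invariant set $S$ of $p_a(D)-g$ nodes, containing $z_1$ but not $z_2$. The node $z_3$ lets us meet either parity. Let $S'$ be obtained by replacing $z_1$ with $z_2$. Since $-KD\ge5$, sections of $N$ take arbitrary values at the four preimages of $z_1$ and $z_2$. Hence $\beta_{z_1}\ne\beta_{z_2}$, and one of the sums $\sum_S\beta_z$ and $\sum_{S'}\beta_z$ is nonzero.

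Keep the corresponding nodes and smooth all the others. By (B2), the resulting curve of genus $g$ has $\beta\ne0$. A nonseparating curve stays nonseparating, and the small oval survives. Lemma 4(b) now shows that every invariant weight vanishes somewhere.

For the plane, start with $d$ general real lines and a triangular region of their arrangement. Smoothing its three vertices produces a cubic. We can make it nonseparating, or give it an oval inside the triangle. We choose the former if $m\ge1$ and the latter if $m=0$.

Attach each remaining line to the cubic by smoothing one node. This gives an elliptic curve with $\beta\ne0$, by the computation in Lemma 8 with a line in place of $R$. It has at least two nodes, and all of them are real. So the preceding argument reaches every $g<\binom{d-1}2$. ∎

### 3.5. Proof of Theorem 3

Say that a type is *counted* if $\mu\ne0$ on it. For fixed $g$ there are finitely many types of unmarked curves. Lemmas 7 and 8 therefore provide, in $|D|$, all the curves used below, with $\beta\ne0$ on those of genus $g$. By Lemma 4(b), all marked circles of a counted type are odd.

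*Step 1: a counted type $\tau$ is separating.* For $m\ge1$ this is Lemma 4(b). Let $m=0$, and suppose that $\tau$ is nonseparating. As $n$ is large, some circle $\gamma$ carries at least four marked points.

Take a curve of genus $g-1$ with the same circles, and with a self-crossing $x$ of $\gamma$ that cuts off a null-homologous loop. Put $p_1$ near $x$, two points on this loop, and the remaining points of $\gamma$ on the other loop. One smoothing, say in quadrants 1 and 3, splits $\gamma$ into two marked circles. One of them is even, so $\mu_1=\mu_3=0$.

The other smoothing has type $\tau$. In both of its quadrants, the velocity $s$ of the family points away from $x$. These two directions lie on the same side of the two-sided loop. Lemma 4(a), with $j=2$ and $h$ even, gives $\mu_2=\mu_4$. By Lemma 5 both vanish, a contradiction.

*Step 2: if $r_F\ge2$, a counted type $\tau$ has one circle in $F$.* Otherwise choose two circles $\gamma',\gamma''$ in $F$ that together carry at least two marked points, with $p_1\in\gamma'$. Realize $\tau$ by splitting a circle of a separating curve of genus $g-1$ at a self-crossing, with $p_1$ in quadrant 1.

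The opposite smoothing is nonseparating, so $\mu_2=\mu_4=0$. Putting $p_1$ in quadrant 3 transfers it to $\gamma''$. If $\gamma'$ remains marked, it has become even. If it does not, then $\gamma''$ was already marked and has become even. So $\mu_3=0$, and Lemma 5 gives $\mu_1=0$, a contradiction.

*Step 3: such a type is that of an M-curve.* Otherwise its half has a handle. Let $\gamma$ be its circle in $F$. Take a separating curve of genus $g-1$ in which $\gamma$ is replaced by two circles crossing at $x$, the first of them null-homologous. Put $p_1$ near $x$, one point on the first circle, and the remaining points of $\gamma$ on the second.

The smoothing that respects the complex orientations, say in quadrants 1 and 3, has type $\tau$. The other one is nonseparating, so $\mu_2=\mu_4=0$. Follow the first circle from quadrant 1 to quadrant 3. At the two ends, $s$ points to opposite sides of it. Thus $j=1$ and $h$ is odd, and $\mu_1=\mu_3$. By Lemma 5 both vanish, a contradiction. ∎

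## Appendix A: Orientation of the determinant line

Write $\lambda(E)$ for the determinant line of a real Cauchy–Riemann operator on a bundle $E$. For an admissible map put $E=u^*TX$. The determinant line of the constrained moduli problem is
$$\Lambda=\lambda(E(-\boldsymbol p))\otimes\lambda(TC(-\boldsymbol p))^{-1}.$$
For nodal $C$, the line $\lambda(TC(-\boldsymbol p))$ is replaced by $\det R\operatorname{Hom}(\Omega_C(\boldsymbol p),\mathcal O_C)$, which includes the smoothing parameters. The perturbations of Section 2.3 change the operator by a homotopy, and the extra marked points contribute complex factors. So the same line serves for the perturbed problems.

**Lemma 6.** *The line bundle $\Lambda$ has an orientation for which a nodal holomorphic admissible curve has sign $\sigma$. This orientation extends across maps whose domain has a single, balanced node.*

**Proof.** *Construction.* Choose an equivariant complex bundle injection $\iota:TC\to E$. Since $S^3$ is 2-connected, such injections exist, and up to homotopy any two differ by full twists along the circles. Put $N=E/\iota(TC)$. Every real Cauchy–Riemann operator on $N(-\boldsymbol p)$ has index zero and is invertible by Lemma 1. This defines an orientation $o(\iota)$ of $\Lambda\cong\lambda(N(-\boldsymbol p))$.

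Let $v$ be the image under $\iota$ of a nowhere zero tangent field along $\gamma_i$. By the Smale–Hirsch theorem, $(u|_{\gamma_i},v)$ determines a regular homotopy class of curves in $F_i$. If $\varepsilon_i=-1$, let $s_i$ be the parity of its number of double points. If $\varepsilon_i=1$, push the boundary of $u(C^+)$ off $F_i$ along $Jv$, and let $s_i$ be the resulting intersection number with $F_i$ modulo $2$.

This extends $\sigma$ to a sign $\sigma(u,\iota)$, which is reversed by each twist of $\iota$. We orient $\Lambda$ by $\sigma(u,\iota)\,o(\iota)$. For a nodal holomorphic curve, the choice $\iota=du$ gives the sign $\sigma(C)$.

*Independence of $\iota$.* We must show that a twist also reverses $o(\iota)$. A twist at a real point $z$ is realized by a family
$$\iota_\tau=(1_z,\tau\phi):TC\to E=TC(z)\oplus N',\qquad \tau\in[-1,1].$$
Here $1_z$ is the canonical section of $\mathcal O(z)$, and $\phi$ is holomorphic and nonzero near $z$. Equip $E$ with the operator
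$$(a,b)\mapsto\bigl(\bar\partial a,\ \bar\partial b-\tau a\,\bar\partial\phi/1_z\bigr),$$
which makes $\iota_\tau$ holomorphic. Then $\Lambda$ is the determinant of the cone of $\iota_\tau$ on the Dolbeault complexes twisted by $-\boldsymbol p$.

This cone contains the complex of $N'(-\boldsymbol p)$, which has $h^0=0$ and $h^1=1$ by Lemma 1. The quotient complex has one-dimensional cohomology, the fiber of $TC(z)$ at $z$. The connecting map between these two lines is linear in $\tau$. It is invertible for $\tau\ne0$, because the cone is then acyclic. So $o(\iota_\tau)$ changes sign at $\tau=0$.

*Extension.* Let $C_0=C_1\cup C_2$, with $\operatorname{ind}C_1=-1$ and $\operatorname{ind}C_2=0$. The assertion is homotopy invariant. We may therefore assume that near the node the smoothings $C_\epsilon$ are embedded as $\{xy=\epsilon\}$ in a real chart with the standard complex structure. We may also assume that along the real locus the maps are generic immersions with complex linear differential.

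Take $\iota=du$ there, and extend it injectively over the rest. The sign $\sigma(u,\iota)$ is the same for both signs of $\epsilon$. Indeed, the real double points correspond to each other, and replacing a half of $C_2$ by its conjugate changes neither the intersections with the $F_i$ nor that with $\varphi$.

Choose operators on $E$ that make $\iota$ holomorphic. For all $\epsilon$, including $0$, we get an exact sequence
$$0\to N^*\to E^*\to\Omega_{C_\epsilon}\to0,$$
in which $N$ is a line bundle. It identifies $\Lambda$ with $\lambda(N(-\boldsymbol p))$ over the whole family.

On $C_j$, the bundle $N(-\boldsymbol p)$ has degree $\operatorname{ind}C_j+g(C_j)$. It is nonorientable over the $g(C_j)$ circles that avoid the node. By Lemma 1, a real holomorphic section vanishes on $C_1$. It then vanishes at the node, and hence on $C_2$, by Lemma 1 again. So the operator stays invertible at $\epsilon=0$, and $o(\iota)$ extends. ∎

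## Appendix B: Real nodal curves on del Pezzo surfaces

We use the following known facts about a real del Pezzo surface with real points.

**(B1)** For an immersed irreducible curve, $\deg N=-KC+2g(C)-2$. So $H^1(N(-Z))=0$ whenever $\deg Z<-KC$. In particular, if $-KC\ge4$, a general equigeneric deformation is nodal and is transversal to any given curve.

**(B2)** The nodes of a reduced nodal curve can be kept or smoothed independently, and real nodes can be smoothed in either real way [GLS]. The curves keeping a set $S$ of nodes form a smooth germ. On it, $\sum_S\beta_z$ is a continuous pairing between the tangent bundle and the bundle of sections of the dualizing sheaves of the curves normalized at $S$.

**(B3)** Any two points of one component of $\mathbb RX$ lie on the circle of a real rational curve, on which $TX$ can be taken arbitrarily positive. This follows from [K1] and from [K2, Theorem 23], applied to $X\times\mathbb P^1$. Over $\mathbb C$, there are such curves through any finite set of points with prescribed tangent directions.

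**(B4)** A real divisor class has all $\ell_F=0$ if and only if it is of the form $R+\overline R$ with $R\in\operatorname{Pic}X_{\mathbb C}$ [Si, Chapter III].

**(B5)** At most one component of $\mathbb RX$ is neither a sphere nor a projective plane. A minimal model of $X$ is $\mathbb P^2$, or $\mathbb P^1\times\mathbb P^1$, or has only spherical components, or has degree one and real locus $\mathbb RP^2\sqcup4S^2$ [DK, Si].

**Lemma 7.** *Prescribe the topological type of a smooth real curve with at least one circle. For each circle prescribe a component of $\mathbb RX$ and a homology class modulo $2$ in it. These data are realized by the normalization of a real irreducible nodal curve with arbitrarily many solitary nodes in every component.*

*One may also require a crossing of two given circles in the same component, or a self-crossing that cuts a given circle into loops of any two classes with the correct sum.*

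**Proof.** First, $H_1(\mathbb RX;\mathbb Z/2)$ is generated by circles of smooth or nodal rational curves. By (B5), we may take exceptional curves, lines and rulings, and a nodal member of $|-K|$ on the minimal surface of degree one. The last exists because the real total space of this pencil has Euler characteristic $8$, to which smooth and cuspidal members contribute nothing.

By (B3), choose for each circle a nodal real rational curve of large anticanonical degree in the prescribed component. A suitable nearby copy crosses it at two or more real points. This provides two crossing circles or, after one crossing is smoothed, a self-crossing. At every step we use (B1) to keep all unions nodal.

We can change the homology class along any given arc by the class of a generator $G$. Take a real rational curve $A$ crossing both the arc and the circle of $G$, and a nearby copy $A'$. Attach $A$ and $A'$ to the arc, and $G$ to $A$, by smoothing three crossings. The genus is unchanged, and $A$ and $A'$ cancel modulo $2$. In this way we obtain all the prescribed classes.

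Finally, take a complex rational curve $R$ of large degree that meets every component of $\mathbb RX$ transversally at many points. These points are solitary nodes of $R\cup\overline R$. Smooth one intersection point of $R$ with each of our real rational curves, together with the conjugate points. The result is an M-curve.

Attaching $R$ once more to the same half, and $\overline R$ symmetrically, raises the genus by two and keeps the curve separating. Smoothing a solitary node so that no oval appears raises the genus by one and makes the curve nonseparating. These operations reach all types. ∎

**Lemma 8.** *Let $C$ be a real irreducible nodal curve. For every sufficiently ample real class $D$ with the same $\ell_F$ as $C$, there is an irreducible rational curve $R$ such that $C\cup R\cup\overline R\in|D|$ is nodal. Smoothing a point $z\in C\cap R$ and its conjugate gives an irreducible curve with the same genus, type and crossings as $C$, in which the solitary nodes of $C$ persist.*

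*If $C$ has positive genus, the new curve has $\beta\ne0$. For any genus of $C$, we also have $\beta\not\equiv0$ on the family obtained by smoothing, in addition, a given node of $C$.*

**Proof.** By (B4), $D-[C]=R+\overline R$ for some class $R$. Changing $R$ by an anti-invariant class, we keep it within a bounded distance of $(D-[C])/2$. So $R$ is deep in the nef cone.

The complex nef cone is spanned by classes of conic fibers and pullbacks of lines, and these classes generate the Picard group. Hence every class deep in the cone is a combination of all of them with positive integer coefficients. Smoothing a spanning tree of nodes in a general union of such curves gives an irreducible rational curve of class $R$. The pairs $(R,\overline R)$ are Zariski dense in the product of the two families of rational curves, so (B1) makes $C\cup R\cup\overline R$ nodal. Attaching two conjugate spheres does not alter the type.

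To compute $\beta$ at this union, let $\alpha$ be a holomorphic differential on $\widetilde C$, extended by zero. Let $s$ be a motion of $R$ alone. Choose both nonzero at $z$. By Abel's theorem, $\sum_{x\in C\cap R}\alpha(s(x))=0$. Since $z$ is not among the nodes that are kept,
$$\beta(s,\alpha)=\sum_{x\in C\cap R,\ x\ne z}\alpha(s(x))=-\alpha(s(z))\ne0.$$
By (B2), $\beta\ne0$ on the nearby curves. For the last assertion, smooth the given node of $C$ first and apply the same computation. ∎
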